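# Cuspidalisation of Sections by Kummer Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of [Saïdi], in their general pro-$\Sigma$ form. The first decides when a section of a cuspidally $i$-th step prosolvable Galois group lifts one step further. The second characterises the geometric sections of a $p$-adic curve. We prove it without Pop's metabelian form of the birational section conjecture, using instead the index theorem of Roquette and Lichtenbaum and an elementary lemma on valuations.

**Contents**

§0. Introduction
§1. Abelian étale covers of the neighbourhoods of a section
§2. Lifting of sections along the cuspidal derived series
§3. Geometric sections over $p$-adic local fields

## §0. Introduction

Let $X$ be a hyperbolic curve over a field $k$, with function field $K$. All curves are proper, smooth and geometrically connected. Fix a non-empty set $\Sigma$ of primes different from $\operatorname{char}(k)$, and let $\Omega$ be the maximal pro-$\Sigma$ extension of $\bar k(X)$. Write $G_X=\operatorname{Gal}(\Omega/K)$, and $\Pi_X$ for the geometrically pro-$\Sigma$ fundamental group of $X$. There are exact sequences
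$$1\to\Delta_X\to\Pi_X\to G_k\to1,\qquad 1\to\mathcal I_X\to G_X\to\Pi_X\to1 .$$
The cuspidalisation problem asks when a section $G_k\to\Pi_X$ lifts to a given intermediate quotient of $G_X$.

Let $G_X^{(i\text{-sol})}$ be the quotient of $G_X$ by the $i$-th closed derived subgroup of $\mathcal I_X$. A *neighbourhood* of a section of a quotient of $G_X$ is the possibly ramified cover $Y\to X$ attached to an open subgroup containing the image of the section. We write $J_Y=\operatorname{Pic}^0_Y$, and $[\operatorname{Pic}^1_Y]\in H^1(G_k,J_Y)$ for the class of the torsor $\operatorname{Pic}^1_Y$. A *$\Sigma$-integer* is a positive integer whose prime factors lie in $\Sigma$. Condition $(\mathbf H_\Sigma)$ on $k$ asks that $H^1(G_k,M)$ be finite for every finite $G_k$-module $M$ whose order is a $\Sigma$-integer. In §2 we prove the following ([Saïdi], Theorems 1 and 2.3.8).

**Theorem 1.** *Let $i\ge1$, and suppose that $(\mathbf H_\Sigma)$ holds. A section $s:G_k\to G_X^{(i\text{-sol})}$ lifts to $G_X^{(i+1\text{-sol})}$ if and only if, for each neighbourhood $Y$ of $s$, the class $[\operatorname{Pic}^1_Y]$ belongs to the maximal $\Sigma$-divisible subgroup of $H^1(G_k,J_Y)$.*

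For $p\in\Sigma$, let $G_X^{(1/p^2\text{-sol})}$ be the quotient of $G_X$ in which $\mathcal I_X$ is replaced by $\mathcal I_X^{\rm ab}/p^2$. In §3 we prove the following ([Saïdi], Theorems 2 and 4.5).

**Theorem 2.** *Let $k$ be a finite extension of $\mathbb Q_p$, with $p\in\Sigma$. A section $s:G_k\to\Pi_X$ comes from a point of $X(k)$ if and only if it satisfies both of the following.*

*(i) Its cycle class is uniformly orthogonal to $\operatorname{Pic}$ mod-$p^2$ (cf. Definition 3.2.1).*

*(ii) It has a lift $s':G_k\to G_X^{(1/p^2\text{-sol})}$ such that $[\operatorname{Pic}^1_Y]\in pH^1(G_k,J_Y)$ for each neighbourhood $Y$ of $s'$.*

*Moreover, (ii) alone is sufficient.*

The plan of our proof of Theorem 1 is Saïdi's: the next step of the tower is étale over the neighbourhoods, and one concludes by compactness. We carry it out with fields, one radical at a time. This removes the open subschemes $U\subseteq X$, the analysis of finite solvable quotients, and one of the two limit arguments. The splitting criterion, which [Saïdi] quotes from [Harari-Szamuely], is read off from an explicit formula.

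The main change concerns Theorem 2. In [Saïdi] one constructs an auxiliary group $G_X^{(p,2)}$, lifts $s$ to it, adjoins $\mu_p$, applies the main theorem of [Pop] to each étale neighbourhood, passes to the limit, and descends to $k$. Here we show directly from (ii) that certain neighbourhoods have points of degree prime to $p$. These points give a valuation in which the value of a uniformiser of $k$ is not divisible by $p$. The binomial expansion of $(1+z)^p$ then produces the rational point (Lemma 3.1.3).

Besides Kummer theory, Hilbert's Theorem 90, Puiseux series and Tychonoff's theorem, the proofs of Theorems 1 and 2 use two classical results.

**(A)** ([Milne], §9.) *Let $C$ be a curve over an algebraically closed field in which $n$ is invertible, with jacobian $J$. The pull-back of $n:J\to J$ along an Abel–Jacobi map is the maximal connected abelian étale cover of $C$ of exponent dividing $n$. Its group is $J[n]$.*

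**(B)** ([Roquette]; [Lichtenbaum], Theorem 3.) *For a curve $Y$ over a finite extension $k$ of $\mathbb Q_p$, the order of the kernel of $\operatorname{Br}(k)\to\operatorname{Br}(k(Y))$ is the greatest common divisor of the degrees of the closed points of $Y$.*

Several ideas in §3 come from earlier work. The passage from a surviving Brauer class to a valuation is the strategy of [Pop], where it goes through a local-global principle for Brauer groups and a study of henselisations. Computations with principal units modulo $p$-th powers are used to recognise $p$-adic valuations in [Pop] and [Koenigsmann]. Points of degree prime to $p$ on neighbourhoods appear in [Mochizuki], and Lemma 3.1.1 is close to the vanishing of Brauer obstructions of torsion classes in [Stix].

Two recent preprints prove stronger results about étale sections by much deeper methods. Using Scanlon's work on the Tate–Voloch conjecture, [Bresciani] shows that a non-geometric section has an étale neighbourhood of index divisible by $p$. The preprint [OpenAI] announces the $p$-adic section conjecture for the full fundamental group, building on its birational version, the theorem of Pop–Stix, and resolution of nonsingularities. We use neither. For $\Sigma=\{p\}$, non-geometric sections do exist (cf. [Hoshi]). The separate results of [Saïdi], §5, on local sections are not treated here.

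### Notations

Sections and cochains are continuous, $\partial$ is the coboundary, and $\overline Y=Y\times_k\bar k$.

We take $k$ to be perfect, so that all neighbourhoods are smooth. This loses nothing. Passing to the perfect closure changes none of the Galois groups. Nor does it change the $\Sigma$-primary part of the torsion group $H^1(G_k,J)$ for an abelian variety $J$, since $J(\bar k)/J(k^{\rm sep})$ is a $\operatorname{char}(k)$-primary torsion group.

## §1. Abelian étale covers of the neighbourhoods of a section

### 1.1. Sections as actions on fields

Let $L_0\subseteq\Omega$ be the maximal subextension unramified over $\overline X$. Thus $\Pi_X=\operatorname{Gal}(L_0/K)$ and $\mathcal I_X=\operatorname{Gal}(\Omega/L_0)$. For $\bar k(X)\subseteq L\subseteq\Omega$ and a $\Sigma$-integer $n$, let $L\langle n\rangle\subseteq\Omega$ be generated by the $n$-th roots of all elements of $L$. Put $L_{i+1}=\bigcup_nL_i\langle n\rangle$. By Kummer theory,
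$$G_X^{(i\text{-sol})}=\operatorname{Gal}(L_i/K),\qquad G_X^{(1/p^2\text{-sol})}=\operatorname{Gal}(L_0\langle p^2\rangle/K).$$

In the rest of §1, let $\bar k(X)\subseteq L\subseteq\Omega$ be Galois over $K$, and fix a section $G_k\to\operatorname{Gal}(L/K)$. This is an action of $G_k$ on $L$ over $K$, with open stabilisers, which extends the action on $\bar k$. Its neighbourhoods are the curves $Y$ with $K\subseteq k(Y)\subseteq L^{G_k}$. By Galois descent,
$$L=L^{G_k}\otimes_k\bar k=\bigcup_Y\bar k(Y).$$

For a neighbourhood $Y$ and a $\Sigma$-integer $n$, let $N_{Y,n}\subseteq L\langle n\rangle$ be the maximal abelian extension of $\bar k(Y)$ of exponent dividing $n$ which is unramified over $\overline Y$. It is Galois over $k(Y)$. Put
$$S_{Y,n}=\{\text{sections of }\operatorname{Gal}(N_{Y,n}/k(Y))\to G_k\}.$$
If $k(Y)\subseteq k(Y')$ and $n\mid n'$, then $N_{Y,n}\subseteq N_{Y',n'}$, and restriction gives a map $S_{Y',n'}\to S_{Y,n}$.

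### 1.2. The fields $N_{Y,n}$

The next lemma is the classical description of $n$-coverings. Compare [Harari-Szamuely], Theorem 1.2.

**Lemma 1.2.1.**

*(a) $S_{Y,n}$ is non-empty if and only if $[\operatorname{Pic}^1_Y]\in nH^1(G_k,J_Y)$.*

*(b) $S_{Y,n}$ is finite if $(\mathbf H_\Sigma)$ holds.*

*(c) If $\varprojlim_nS_{Y,n}$ is non-empty, then $[\operatorname{Pic}^1_Y]$ belongs to a $\Sigma$-divisible subgroup of $H^1(G_k,J_Y)$.*

*Proof.* Write $J=J_Y$ and choose $a\in\operatorname{Pic}^1_Y(\bar k)$. The cocycle $c_\sigma=\sigma a-a$ represents $[\operatorname{Pic}^1_Y]$. By (A), we may identify the tower $(N_{Y,n})_n$ with the tower of function fields of the curves
$$Z_n=\{(y,z)\in\overline Y\times\overline J:\ nz=[y]-a\},$$
where $Z_{mn}\to Z_n$ is $(y,z)\mapsto(y,mz)$.

If $\sigma\in G_k$ and $nb=c_\sigma$, then $(y,z)\mapsto(\sigma y,\sigma z+b)$ is a $\sigma$-semilinear automorphism of $Z_n$. The solutions $b\in J(\bar k)$ form a coset of $J[n]$, so these are all the lifts of $\sigma$ from $\overline Y$ to $Z_n$. Hence, with $J(\bar k)$ discrete,
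$$\operatorname{Gal}(N_{Y,n}/k(Y))=\{(b,\sigma)\in J(\bar k)\rtimes G_k:\ nb=c_\sigma\}.$$
Thus $S_{Y,n}$ is the set of cocycles $b:G_k\to J(\bar k)$ with $nb=c$, and $S_{Y,mn}\to S_{Y,n}$ is multiplication by $m$.

Coboundaries can be divided by $n$, since $J(\bar k)$ is divisible. This gives (a). If non-empty, $S_{Y,n}$ is a torsor under $Z^1(G_k,J[n])$, which is finite when $H^1(G_k,J[n])$ is. This gives (b). The classes of a compatible family $(b_n)$ generate a $\Sigma$-divisible subgroup containing $[b_1]=[c]$. This gives (c). ∎

We also need Abhyankar's lemma for a single function.

**Lemma 1.2.2.** *Let $f\in L^\times$, and let $e,n$ be $\Sigma$-integers. Suppose that the ramification indices of $\bar k(X)(f)/\bar k(X)$ divide $e$, and that $L$ contains the $en$-th roots of all elements of $\bar k(X)$. Then $f^{1/n}\in N_{Y,n}$ for some neighbourhood $Y$.*

*Proof.* Let $C$ be the curve over $\bar k$ with function field $\bar k(X)(f)$. Choose a uniformiser $t_x\in\bar k(X)$ at each of the finitely many points $x\in\overline X$ below a zero or pole of $f$. Choose $Y$ so that $\bar k(Y)$ contains $f$ and all the $t_x^{1/en}$.

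Let $y\in\overline Y$ be a zero or pole of $f$, with images $w\in C$ and $x\in\overline X$. Then $en$ divides the ramification index $e(y/x)=e(y/w)e(w/x)$, while $e(w/x)$ divides $e$. So $n$ divides $e(y/w)$, and therefore $\operatorname{ord}_y(f)$. Hence $f^{1/n}$ generates an unramified extension of $\bar k(Y)$. ∎

## §2. Lifting of sections along the cuspidal derived series

Let $i\ge1$. We apply §1 to $L=L_i$ and a section $s:G_k\to\operatorname{Gal}(L_i/K)$.

**Proposition 2.1.** *The set of lifts of $s$ to $G_X^{(i+1\text{-sol})}$ is $\varprojlim_{Y,n}S_{Y,n}$.*

*Proof.* The ramification indices of a finite subextension of $L_i/\bar k(X)$ are $\Sigma$-integers. The field $L_i\supseteq L_1$ contains the $m$-th roots of all elements of $\bar k(X)$, for every $\Sigma$-integer $m$. So Lemma 1.2.2 applies to every $f\in L_i^\times$ and every $n$. It shows that $L_{i+1}$ is the directed union of its subfields $N_{Y,n}$.

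A lift of $s$ fixes each $k(Y)$, and so restricts to a compatible family of elements of the $S_{Y,n}$. Conversely, such a family defines an action of $G_k$ on $L_{i+1}$ with open stabilisers. This action agrees with $s$ on each $\bar k(Y)$, hence on $L_i$. ∎

**Proof of Theorem 1.** If $s$ lifts, then $\varprojlim_nS_{Y,n}$ is non-empty for each $Y$, and Lemma 1.2.1(c) gives the divisibility condition. If that condition holds, all the $S_{Y,n}$ are non-empty and finite by Lemma 1.2.1(a) and (b). Their inverse limit is then non-empty, so $s$ lifts. ∎

## §3. Geometric sections over $p$-adic local fields

Now $k$ is a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O_k$ and uniformiser $\pi$, and $p\in\Sigma$. Let $s:G_k\to\Pi_X$ be a section.

### 3.1. From condition (ii) to a rational place

Throughout 3.1, let $s'$ be a lift of $s$ as in condition (ii). It makes $G_k$ act on $L_0\subseteq L_0\langle p\rangle\subseteq L_0\langle p^2\rangle$. Consider the fixed fields
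$$F=L_0^{G_k}\ \subseteq\ R=L_0\langle p\rangle^{G_k}.$$
They satisfy
$$F^\times\subseteq k^\times\cdot(R^\times)^p.\tag{3.1}$$
Indeed, let $f\in F^\times$ and $u=f^{1/p}$. The cocycle $\partial u$ takes values in $\mu_p$, so $\partial u=\partial b$ for some $b\in\bar k^\times$ by Hilbert 90. Then $b^p\in k$, $u/b\in R$, and $f=b^p(u/b)^p$.

**Lemma 3.1.1.** *Every curve $Y$ with $K\subseteq k(Y)\subseteq R$ has a closed point of degree prime to $p$.*

*Proof.* By (B), it suffices to show that a class $\alpha\in\operatorname{Br}(k)[p]=H^2(G_k,\mu_p)$ which vanishes in $\operatorname{Br}(k(Y))$ is zero. Represent $\alpha$ by a cocycle $\gamma$ with values in $\mu_p$. By Hilbert 90, $H^2(G_k,\bar k(Y)^\times)$ injects into $\operatorname{Br}(k(Y))$. So $\gamma=\partial g$ for a $1$-cochain $g$ with values in $\bar k(Y)^\times$. Then $g^p$ is a cocycle, so $g^p=\partial f$ for some $f\in\bar k(Y)^\times$, again by Hilbert 90.

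The inertia groups of $L_0\langle p\rangle/\bar k(X)$ are procyclic and lie in $\operatorname{Gal}(L_0\langle p\rangle/L_0)$. Their orders therefore divide $p$. Apply Lemma 1.2.2 to $s'$, with $L=L_0\langle p^2\rangle$ and $e=n=p$. It gives a neighbourhood $Y'$ of $s'$ with $u=f^{1/p}\in N_{Y',p}$, and we may assume $k(Y)\subseteq k(Y')$.

By (ii) and Lemma 1.2.1(a), the action of $G_k$ on $\bar k(Y')$ extends to $N_{Y',p}$. The cochain $g/\partial u$ then takes values in $\mu_p$ and has coboundary $\gamma$. Hence $\alpha=0$. ∎

Valuations below are written additively and may have any rank.

**Lemma 3.1.2.** *There is a valuation $v$ of $R$, non-negative on $\mathcal O_k$, such that $v(\pi)\notin p\Gamma$, where $\Gamma=v(R^\times)$.*

*Proof.* For $Y$ as in Lemma 3.1.1, let $T_Y$ be the set of valuation rings of $k(Y)$ which contain $\mathcal O_k$ and in which no element $\pi f^p$, with $f\in k(Y)^\times$, is a unit. As a subset of $\{0,1\}^{k(Y)}$, it is defined by conditions each involving finitely many coordinates. So it is closed, hence compact.

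Let $y\in Y$ be a closed point whose residue field $E$ has degree prime to $p$ over $k$. The ramification index of $E/k$ is prime to $p$, so the valuation ring $\{f\in\mathcal O_{Y,y}:f(y)\in\mathcal O_E\}$ belongs to $T_Y$.

The $T_Y$ thus form, under restriction, an inverse system of non-empty compact Hausdorff spaces and continuous maps. Any element of the limit is a valuation ring of $R=\bigcup k(Y)$ of the required kind. ∎

The following lemma is the key step. It uses only (3.1) and the valuation $v$.

**Lemma 3.1.3.** *The field $F$ has a valuation ring $W\supseteq k$ with residue field $k$.*

*Proof.* Since $v(\pi)\notin p\Gamma$, we have $0<v(\pi)\le v(p)$. We first prove:

$(*)$ *For each $h\in F$ with $v(h)>0$, there is $a\in\pi\mathcal O_k$ such that $v(h-a)>v(\pi)$ or $v(h-a)\in p\Gamma$.*

By (3.1), $1+h=cr^p$ with $c\in k^\times$ and $r\in R^\times$. Then $v(c)\in p\Gamma$, so the exponent of $\pi$ in $c$ is divisible by $p$. As the residue field of $k$ is perfect, $c$ is a principal unit times a $p$-th power. Changing $r$, we may assume $c=1+a$ with $a\in\pi\mathcal O_k$. Now $r^p$ has residue $1$ in a field of characteristic $p$, so $r=1+z$ with $v(z)>0$. Expanding,
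$$\frac{h-a}{1+a}=(1+z)^p-1=z^p+pzw,\qquad v(w)\ge0 .$$
Since $v(pzw)>v(\pi)$, either $v(h-a)>v(\pi)$ or $v(h-a)=pv(z)$. This proves $(*)$.

Let $\mathcal O$ be the valuation ring of $v$ in $F$.

*The maximal ideal of $\mathcal O$ is $\pi\mathcal O$.* Suppose that $h\in F$ and $0<v(h)<v(\pi)$. Then $v(h-a)=v(h)$ for all $a\in\pi\mathcal O_k$, so $v(h)\in p\Gamma$ by $(*)$. The same argument applies to $\pi/h$. Adding the two values gives $v(\pi)\in p\Gamma$, a contradiction.

*We have $\mathcal O=\mathcal O_k+\pi\mathcal O$.* Let $g\in\mathcal O$, and apply $(*)$ to $h=\pi g$. The value $v(\pi g-a)$ is at least $v(\pi)$, and $(*)$ excludes equality because $v(\pi)\notin p\Gamma$. So $g-a/\pi$ lies in the maximal ideal $\pi\mathcal O$.

By induction, $\mathcal O=\mathcal O_k+\pi^m\mathcal O$ for all $m\ge1$. Also $\mathcal O_k\cap\pi^m\mathcal O=\pi^m\mathcal O_k$. As $\mathcal O_k$ is complete, we obtain a homomorphism of $\mathcal O_k$-algebras
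$$\mathcal O\to\varprojlim_m\mathcal O/\pi^m\mathcal O=\varprojlim_m\mathcal O_k/\pi^m\mathcal O_k=\mathcal O_k .$$
It extends to a homomorphism of $k$-algebras $W=\mathcal O[1/\pi]\to k$. The ring $W$ contains $\mathcal O$, so it is a valuation ring of $F$, and this homomorphism identifies its residue field with $k$. ∎

### 3.2. The characterisation of geometric sections

We recall the terms used in Theorem 2 (cf. [Saïdi], Definitions 3.4.1 and 4.1).

**Definition 3.2.1.** The section $s$ *comes from* $x\in X(k)$, or is *geometric*, if $s(G_k)$ lies in the decomposition group of a place of $L_0$ above $x$. Its cycle class is *uniformly orthogonal to $\operatorname{Pic}$ mod-$p^2$* if, for each neighbourhood $Y$ of $s$ and each finite extension $k'/k$, the composite
$$\operatorname{Pic}(Y_{k'})\to H^2(Y_{k'},\mu_{p^2})\cong H^2(\Pi_{Y_{k'}},\mu_{p^2})\xrightarrow{\,s^*\,}H^2(G_{k'},\mu_{p^2})$$
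is zero. The first map comes from the Kummer sequence, and the second is the usual comparison isomorphism for hyperbolic curves. By functoriality, it is equivalent to let $Y$ run through a cofinal system of neighbourhoods, as in loc. cit.

**Proof of Theorem 2.** Assume (ii), and let $W$ be as in Lemma 3.1.3. For each neighbourhood $Y$ of $s$, the ring $W\cap k(Y)$ is a valuation ring containing $k$ with residue field $k$. It is therefore the local ring of a point of $Y(k)$. These points are compatible, and are fixed by $G_k$ when viewed on the curves $\overline Y$. They define a place of $L_0=\bigcup\bar k(Y)$ which is fixed by $s(G_k)$ and lies above a point of $X(k)$. So $s$ is geometric.

Conversely, suppose that $s(G_k)$ fixes a place $\tilde x$ of $L_0$ above $x\in X(k)$. A uniformiser $t$ at $x$ embeds $K$ in $k((t))$. Extend this to a $\bar k$-embedding of $\Omega$, inducing $\tilde x$ on $L_0$, into the algebraically closed field
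$$\bigcup_{m\ge1,\ [k':k]<\infty}k'((t^{1/m})).$$
The action of $G_k$ on coefficients fixes $K$, so it restricts to a section $s'$ of $\operatorname{Gal}(L_0\langle p^2\rangle/K)$. This section fixes $\tilde x$. The decomposition group of $\tilde x$ in $\Pi_X$ injects into $G_k$, so $s'$ lifts $s$.

The function field of a neighbourhood $Y$ of $s'$ embeds in some $k((t^{1/m}))$. Hence $Y(k)\neq\emptyset$ and $[\operatorname{Pic}^1_Y]=0$, which gives (ii). For a neighbourhood $Y$ of $s$, the map $s^*$ is pull-back to the rational point of $Y$ below $\tilde x$. The composite in Definition 3.2.1 thus factors through $\operatorname{Pic}(\operatorname{Spec}k')=0$, which gives (i). ∎

### 3.3. A complement

The statement of Theorem 2 in [Saïdi] recalls in passing that (i) guarantees the existence of some lift $s'$. We did not need this fact, but it too follows from Kummer theory.

**Proposition 3.3.1.** *If $s$ satisfies (i), then it lifts to $G_X^{(1/p^2\text{-sol})}$.*

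*Proof.* Put $n=p^2$. The group $H^2(G_{k'},\mu_n)$ is the direct limit of the groups $H^2(\Pi_{Y_{k'}},\mu_n)$ over the neighbourhoods $Y$ of $s$. So (i) and the Kummer sequence show that every line bundle on $Y_{k'}$ becomes an $n$-th power on $Y'_{k'}$, for some neighbourhood $Y'\to Y$.

Let $D\subset Y(\bar k)$ be finite and $G_k$-stable. For $y\in D$, apply this to $\mathcal O(y)$ over $k'=k(y)$. We obtain $f_y\in L_0^\times$, fixed by the stabiliser of $y$, whose order modulo $n$ is $1$ at the places of $L_0/\bar k$ above $y$ and $0$ at the others. Making one choice in each orbit, we arrange that $\sigma f_y=f_{\sigma y}$.

The $f_y$ are $\mathbb Z/n$-independent modulo $n$-th powers, as their orders show. Hence
$$M_{Y,D}=L_0(f_y^{1/n}:y\in D)\cong L_0[U_y:y\in D]/(U_y^n-f_y),$$
and $s$ extends to $M_{Y,D}$ by $\sigma U_y=U_{\sigma y}$. The extensions form a torsor under $Z^1(G_k,\operatorname{Gal}(M_{Y,D}/L_0))$, which is finite because $k$ is a $p$-adic local field.

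An element of $L_0^\times$ whose orders are all divisible by $n$ is an $n$-th power, by the maximality of $L_0$. It follows that the fields $M_{Y,D}$ do not depend on the choices, form a directed family, and have union $L_0\langle n\rangle$. The lifts of $s$ therefore form an inverse limit of non-empty finite sets, which is non-empty. ∎
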